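\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sg}{sg}

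\begin{document}

\title[Zariski's multiplicity question]{Zariski's multiplicity question for
hypersurfaces with $n-1$ transverse smooth components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the embedded topological type of a reduced hypersurface germ in
$\C^n$ determines its multiplicity whenever the germ has $n-1$ smooth components
meeting transversely. The other components are arbitrary: they may be Newton
degenerate and have singular loci of any dimension. No regularity is required of
the homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be reduced holomorphic germs at the origin of $\C^n$, $n\geq2$,
with zero sets $V(f)$ and $V(g)$. Zariski \cite{Z2} asked whether $f$ and $g$
must have the same multiplicity if some homeomorphism of $(\C^n,\bo)$ carries
$V(f)$ onto $V(g)$. For plane curves they do \cite{Z1}. In September 2026,
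counterexamples were announced, already in $\C^4$ \cite{OA1,OA2}. It is now
natural to ask what must be added to the topology in order to recover the
multiplicity. This paper gives an answer which is purely topological and is valid
in every dimension.

Most earlier answers are of three kinds (see the survey \cite{E}). Some assume
that the homeomorphism is regular. A $C^1$ diffeomorphism is enough \cite{Ep},
and so is a bi-Lipschitz equivalence of the functions \cite{RT}. For an ambient
bi-Lipschitz equivalence of the zero sets, Sampaio \cite{S} has recently reached
$n=4$. Others assume that $f$ and $g$ belong to one family. Fern\'andez de
Bobadilla and Pe\l ka \cite{BP} proved that $\mu$-constant families of isolated
singularities are equimultiple. For non-isolated singularities, Eyral and Oka
\cite{EO} proved Whitney equisingularity, which implies equimultiplicity, for
Newton-admissible families of products $f_t^1\cdots f_t^{k_0}$. Results of the
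third kind restrict the singularities, for instance to irreducible
quasi-ordinary ones \cite{G,Li}.

Like \cite{EO}, we work with products. However, we have no family, and we impose
no non-degeneracy or tameness condition. Theorem \ref{mt2} says that, \emph{for
every $f$ such that $z_1\cdots z_{n-1}f$ is reduced, any reduced hypersurface
germ with the same embedded topological type as $V(z_1\cdots z_{n-1}f)$ has the
same multiplicity.} Thus a homeomorphism which changes the multiplicity of a
hypersurface cannot send $n-1$ transverse smooth hypersurfaces to analytic
hypersurfaces, however these are chosen. With $n-4$ in place of $n-1$ the
statement fails, by \cite{OA2}. We do not decide the two intermediate cases, and
we do not settle the bi-Lipschitz question.

Let $L$ be the line $z_1=\cdots=z_{n-1}=0$. If $L$ is not contained in the
tangent cone of $V(f)$, then the multiplicity of $f$ is a linking number. The
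theorem is about all the other positions of $L$, which may even lie in the
singular locus. We solve the equation $f=t$ for the last coordinate. Over each
cone of a suitable fan, the solutions are fractional power series in
$(z_1,\ldots,z_{n-1},t)$, and the monodromy permutes them. We show that this
permutation representation can be read from the iterated jumps of certain twisted
signatures, which are topological invariants. A Newton polygon argument then
gives the multiplicity.

Several classical ideas enter the proof. For plane curves, the walls of the fan
are given by the polar quotients, whose topological nature is studied in
\cite{LMW}. Our signatures are relatives of the multivariable signatures of links
\cite{CF}, and their jumps are computed as in \cite{Mi,Ma}. We use Beilinson's
description of unipotent nearby cycles \cite{B}, and a generic vanishing lemma in
the spirit of \cite{Sa,GL}. The functions that we count refine the weights of
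local tropicalizations (see \cite{PS} for these fans), and we compare them along
flags, as is done with Hadwiger's invariants of polytopes \cite{H}.

The hardest case is $L\subseteq V(f)$. Then $(z_1,\ldots,z_{n-1},f)$ is not a
finite map, and some solutions reflect the geometry along $L\setminus\{\bo\}$
rather than at the origin. They have to be counted separately and subtracted.

\section{Branches of the graph}\label{sect-br}

Write $\bz=(z_1,\ldots,z_{n-1})$ and call the last coordinate $y$, so that
$L=\{\bz=\bo\}$. Let $f=\sum c_{\bu,i}\,\bz^{\bu}y^i$ be a non-zero germ
vanishing at the origin, not necessarily reduced, and let $\Gamma_+(f)$ be its
Newton polyhedron. For $\bu\in\Q^{n-1}$ put $|\bu|:=u_1+\cdots+u_{n-1}$ (without
absolute values), and let
\[
N_f(\rho):=\min\{|\bu|+i\rho\mid c_{\bu,i}\neq0\}\qquad(\rho\geq0).
\]
This function is concave, non-decreasing and piecewise linear. Moreover,
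$N_f(1)=\mult f$, and $N_f(0)$ is the order of $f$ along $L$.

Let $X\subseteq\C^{n+1}$ be the graph $t=f(\bz,y)$. We number the coordinates as
$(x_1,\ldots,x_{n+1})=(\bz,t,y)$ and denote their weights by $(\bw,q,\rho)$.

\subsection{Roots}\label{roots}
View $f-t$ as a series in $(\bz,t)$ with coefficients in $\C\{y\}$. Take a
regular subdivision of $\R^n_{\geq0}$ which refines the dual fan of its Newton
polyhedron. In the toric coordinates $\xi$ of a maximal cone, $f-t$ is a monomial
times a germ $G(\xi,y)$ with $G(0,y)\not\equiv0$. The Weierstrass polynomial of
$G$ (possibly equal to $1$) has non-zero discriminant and constant term, because
$X$ is reduced and does not contain $\{y=0\}$. After a further subdivision, both
are monomials times units at the origin of every chart. By the Abhyankar--Jung
theorem \cite{PR}, the roots are then convergent fractional power series in
$\xi$. Each is a unit times a fractional monomial in $(\bz,t)$, called its
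\emph{leading monomial}.

For $(\bw,q)$ in the interior of a maximal cone, let $S_f(\bw,q)$ be this finite
set of roots. The group $\Z^n$ acts on it by monodromy: $v$ multiplies a
fractional monomial $x^a$ by $e^{2\pi\sqrt{-1}\langle a,v\rangle}$. For
$\bu\in\Q^{n-1}\setminus\{\bo\}$, let $S_f^{\bu}(\bw,q)$ be the invariant subset
of roots with leading monomial $\bz^{\bu}$. For $\gamma\in\Q^n$ and a finite
$\Z^n$-set $S$, let $[S:\gamma]$ be the multiplicity in $\C[S]$ of the character
$e^{2\pi\sqrt{-1}\langle\gamma,\cdot\rangle}$. This is the number of orbits on
whose stabilizer the character is trivial.

\subsection{Counting functions}
Let $\Pi\subseteq\R^N$ be a rational subspace of dimension $n$. A \emph{fan
function} on $\Pi$ is an integer-valued function which is constant on the
interiors of the maximal cones of some complete rational fan and vanishes outside
$\R^N_{\geq0}$. Values on walls are ignored. The \emph{counting functions} $m_f$
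of $f$ are the following fan functions. Each is indexed by a pair $(\Pi,\gamma)$,
and the formulas refer to positive weights.
\begin{enumerate}
\item[(A)] $N=n$, $\Pi=\R^n$, and $m_f=[S_f(\bw,q):\gamma]$.
\item[(B)] $N=n+1$, $\Pi=\{\rho=\langle\bu,\bw\rangle\}$ with
$\bu\in\Q^{n-1}\setminus\{\bo\}$, and $m_f=[S^{\bu}_f(\bw,q):\gamma]$.
\item[(C)] $N=n+1$, $\Pi=\{q=\langle\bu,\bw\rangle+i\rho\}$ with
$(\bu,i)\in\Z^n$, and $\gamma=0$. Here $m_f=1$ if $(\bu,i)$ is the vertex of
$\Gamma_+(f)$ at which $(\bw,\rho)$ attains its minimum, and $m_f=0$ otherwise.
\end{enumerate}
Put $\Phi:=\R^n_{>0}\times\{0\}\subseteq\R^{n+1}$. Let $\cV(f)$ be the set of
vertices of $\Gamma_+(f)$ whose function (C) has support meeting $\Phi$. It
contains all vertices $(\bu,i)$ with $|\bu|=N_f(0)$.

\begin{definition}
Two germs have the \emph{same branch data} if their functions (A) coincide, and
their functions (B) and (C) coincide near $\Phi$.
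\end{definition}

\begin{proposition}\label{prop-newton}
If $f$ and $g$ have the same branch data, then $N_f=N_g$ on $[0,1]$.
\end{proposition}

The proof is in Section \ref{sect-newton}.

\subsection{Visible flags}
A \emph{flag} is an ordered basis $P=(p_1,\ldots,p_n)$ of $\Pi$ consisting of
integer vectors. For a fan function $\delta$, let $\delta(P)$ be its value at
$p_1+ep_2+\cdots+e^{n-1}p_n$ for small $e>0$. Let $F_s$ be the span of
$p_1,\ldots,p_s$, and let $J_s$ be the set of indices of the coordinates that do
not vanish identically on $F_s$. We call $P$ \emph{visible} if, for some $k\leq n$:
\begin{enumerate}
\item $\emptyset=J_0\subsetneq J_1\subsetneq\cdots\subsetneq J_k=\{1,\ldots,N\}$;
\item for $s\leq k$, the coordinates of $p_s$ indexed by $J_s\setminus J_{s-1}$
are positive;
\item $J_{k-1}=\{1,\ldots,n\}$ in the case $N=n+1$.
\end{enumerate}
Then
\begin{equation}\label{triang}
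F_k\cap\R^{J_s}=F_s\qquad(s\leq k).
\end{equation}
For $\eta=(\eta_{k+1},\ldots,\eta_n)\in\{\pm1\}^{n-k}$, let $P^\eta$ be the
visible flag obtained by replacing $p_s$ with $\eta_sp_s$ for $s>k$. If $N=n+1$,
a fan function which vanishes near $\Phi$ vanishes at every visible flag, by (3).

\begin{lemma}\label{lem-flag}
Let $\delta$ be a fan function on one of the spaces $\Pi$ above, with support
$C$. Put $C_0:=C$ if $N=n$ and $C_0:=\overline{C\cap\Phi}$ if $N=n+1$. Suppose
that $C_0\neq\emptyset$. Then for each extreme ray of the convex hull of $C_0$,
there is a visible flag $P$, with $p_1$ on that ray, such that
\[
\delta(P)\neq0\quad\text{and}\quad\delta(P^\eta)=0\ \text{ for }
\eta\neq(1,\ldots,1).
\]
If $N=n+1$ and $C$ is convex, then $p_1,\ldots,p_{k-1}$ can be taken on extreme
rays of $C_0$.
\end{lemma}

\begin{proof}
The star at $p$ of a finite union $A$ of cones is the set of $x$, modulo $\R p$,
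such that $p+ex\in A$ for small $e>0$. Call $A$ pointed if its convex hull
contains no line. If $A$ is pointed, so is its star at an extreme ray of its
convex hull.

The set $C_0$ is pointed, and it is a union of cones each containing a vector
whose first $n$ coordinates are positive. Suppose that $p_1,\ldots,p_s$ have been
chosen and that $J_s\neq\{1,\ldots,n\}$. The coordinates indexed by
$\{1,\ldots,n\}\setminus J_s$ are non-negative and not identically zero on the
iterated star of $C_0$. Choose $p_{s+1}$ on an extreme ray of the convex hull of
this star on which one of them is positive. In this way we reach
$J_s=\{1,\ldots,n\}$. For convex $C$, these extreme rays are images of extreme
rays of $C_0$.

At this stage the iterated star of $C$ is pointed. This is clear if $N=n$. If
$N=n+1$, it lies in $\{\rho\geq0\}$ and meets $\{\rho=0\}$ exactly in the
iterated star of $C_0$, which is pointed. In that case choose the next vector on
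an extreme ray with $\rho>0$. Complete the flag by taking extreme rays of the
successive stars of $C$. The last star is non-empty, so $\delta(P)\neq0$. For
$s>k$, the vector $-p_s$ is outside the star from which $p_s$ was chosen. This
gives the vanishing.
\end{proof}

\section{Topological invariance of the multiplicity}\label{sect-res}

\begin{definition}\label{def-comp}
Let $f$ and $g$ be non-zero germs vanishing at the origin. A homeomorphism germ
$\varphi$ of $(\C^n,\bo)$ is a \emph{compatible equivalence} from $f$ to $g$ if
there are signs $\varepsilon_1,\ldots,\varepsilon_n$ such that, near the origin:
\begin{enumerate}
\item for $j<n$, we have $\varphi(V(z_j))=V(z_j)$, and $z_j\circ\varphi$ is
homotopic to $z_j^{\varepsilon_j}$ as a map from the complement of $V(z_j)$ to
$\C^*$;
\item $\varphi(V(f))=V(g)$, and $g\circ\varphi$ is homotopic to
$f^{\varepsilon_n}$ as a map from the complement of $V(f)$ to $\C^*$.
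\end{enumerate}
\end{definition}

The homotopy conditions are automatic when $f$ and $g$ are irreducible (see
Section \ref{sect-proof2}).

\begin{theorem}\label{mt}
If there is a compatible equivalence from $f$ to $g$, then $N_f=N_g$ on $[0,1]$.
In particular, $f$ and $g$ have the same multiplicity and the same order along
$L$.
\end{theorem}

It gives the following answer to Zariski's question. The hypothesis concerns only
one of the two germs.

\begin{theorem}\label{mt2}
Let $V$ and $V'$ be reduced hypersurface germs in $(\C^n,\bo)$, and suppose that a
homeomorphism germ of $(\C^n,\bo)$ maps $V$ onto $V'$. If $V$ has $n-1$ smooth
irreducible components whose equations have linearly independent differentials at
$\bo$, then $V$ and $V'$ have the same multiplicity. More precisely,
corresponding irreducible components have the same multiplicity.
\end{theorem}

\begin{corollary}
Let $\{f_t\}_t$ be any family of germs such that $z_1\cdots z_{n-1}f_t$ is
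reduced. If the embedded topological type of $V(z_1\cdots z_{n-1}f_t)$ does not
depend on $t$, then neither does $\mult f_t$.
\end{corollary}

\begin{remark}
Let $f$ and $g$ be the germs of multiplicities $4$ and $5$ in \cite{OA2}, written
in the last four variables. Then $z_1\cdots z_{n-4}f$ and $z_1\cdots z_{n-4}g$
show that $n-4$ smooth components are not enough.
\end{remark}

\begin{remark}
The result is specific to hypersurfaces. In $\C^3$, consider the curves
$(s^2,s^3,0)$ and $(s^2,s^3,s)$, of multiplicities $2$ and $1$. Extend the function
$s$ from the cusp to a continuous function $\psi$ on $\C^2$. Then
$(\bz,y)\mapsto(\bz,y+\psi(\bz))$ maps the first curve onto the second and
preserves $z_1$ and $z_2$.
\end{remark}

\section{Twisted signatures}\label{sect-sig}

\subsection{Hermitian complexes and their boundaries}
We use constructible complexes of sheaves and Verdier duality as in \cite{KS}.
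Let $\cF^\dagger$ denote the complex conjugate of the Verdier dual of $\cF$. A
\emph{Hermitian complex} on $U$ is a complex $\cF$ with an isomorphism
$h\colon\cF\to\cF^\dagger$ such that $h^\dagger=h$. The natural map
$H^0_c(U,\cF)\to H^0(U,\cF)$ then defines a Hermitian form, possibly degenerate.
Its signature is denoted by $\sg(\cF)$. For example, if $\cE$ is a unitary local
system on a complex manifold of dimension $d$, then $\cE[d]$ is Hermitian for the
Poincar\'e pairing multiplied by $(\sqrt{-1})^d$.

Let $R$ be the localization of $\C[\tau,\tau^{-1}]$ at $\tau=1$, with the
antilinear involution $\bar\tau=\tau^{-1}$. The uniformizer
$\varpi:=\sqrt{-1}(1-\tau)/(1+\tau)$ is fixed by the involution. Given a
continuous map $u\colon U\to\C^*$, let $\cL_u$ be the pull-back of the rank one
$R$-local system with monodromy $\tau$. For $\theta\in\R$, let $u^\theta$ be the
pull-back of the rank one unitary local system with monodromy
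$e^{2\pi\sqrt{-1}\theta}$. For $\alpha\in\R^N$, write $x^\alpha$ for the tensor
product of the $x_j^{\alpha_j}$.

Let $j\colon U\to Z$ be an open embedding with complement $i\colon Z\setminus U\to
Z$, and let $\cF$ be Hermitian on $U$. We put
\[
\partial_u\cF:=i^*Rj_*(\cF\otimes\cL_u),
\]
provided that the stalks have finite length over $R$. This is the cone of the
Hermitian morphism $j_!(\cF\otimes\cL_u)\to Rj_*(\cF\otimes\cL_u)$. Hence it
carries a non-degenerate linking form with values in $\C(\tau)/R$ (the boundary
construction of \cite{R}; compare \cite{B}). Taking the coefficient of
$\varpi^{-1}$ makes $\partial_u\cF$ a Hermitian complex over $\C$. It has the
following properties.
\begin{enumerate}
\item[(B1)] The construction is topological and depends only on the homotopy class
of $u$. Replacing $u$ with $1/u$ changes the sign of the form. It commutes with
restriction to open sets, with proper direct images, and with tensoring by
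unitary local systems defined on $Z$.
\item[(B2)] If $u$ is holomorphic on $Z$ and $Z\setminus U=V(u)$, then
$\partial_u\cF$ is the unipotent part of the nearby cycles $\psi_u\cF[-1]$
(see \cite{B}). In particular it is defined, and it preserves complex analytic
constructibility.
\item[(B3)] Suppose that $Z$ is a manifold of dimension $d$ and that $u$ vanishes
to order $a>0$ along a smooth divisor $E$. Let $\cE$ be a unitary local system on
$Z\setminus E$ with monodromy $T$ around $E$. Then
$\partial_u(\cE[d])=\cE^T[d-1]$. The form is the induced one times a non-zero real
constant, whose sign depends only on $d$.
\end{enumerate}
To check (B3), note that the stalk is the cokernel of $\tau^aT-1$ on
$\cE\otimes R$. Locally $\cE$ is an orthogonal sum of rank one systems, and only
the constant ones contribute. For these the computation depends only on $d$ and
$a$. Substituting $\tau^a$ for $\tau$ multiplies $\varpi$ by a unit with value
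$a>0$.

\begin{lemma}\label{lem-van}
Let $M$ be a smooth toric variety with torus $T$, let $Y$ be a complex manifold,
and let $O_\sigma$ be the orbit of a non-zero cone $\sigma$. Let $\cF$ be an
analytically constructible complex on an open subset of $M\times Y$, and let $j$
be the inclusion of the part lying in $T\times Y$. There is a countable set
$\Omega\subseteq\R$ with the following property. If a real character $\alpha$ of
$T$ satisfies $\langle\alpha,\nu\rangle\notin\Omega$ for all lattice points $\nu$
in the relative interior of $\sigma$, then $Rj_*(j^*\cF\otimes x^\alpha)$ vanishes
on $O_\sigma\times Y$. So does $Rj_*(j^*\cF\otimes x^\alpha\otimes\cL_u)$, for
every monomial $u$.
\end{lemma}

\begin{proof}
By d\'evissage we may assume that $j^*\cF$ is the derived direct image of a local
system $\cE$ on a stratum $S$. Resolve $\overline S$ so that the complement of $S$
is a normal crossing divisor and the preimage of $\overline{O_\sigma}\times Y$ is
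a divisor. Every point over $O_\sigma\times Y$ lies on a component $E$ of this
preimage. The orders of the characters along $E$ form a lattice point $\nu$ in the
relative interior of $\sigma$. The monodromy of $\cE\otimes x^\alpha$ around $E$ is
that of $\cE$ multiplied by $e^{2\pi\sqrt{-1}\langle\alpha,\nu\rangle}$. Apart from
countably many values of $\langle\alpha,\nu\rangle$, it does not have the eigenvalue
$1$. The direct image on the resolution then vanishes at every point of $E$, also
after tensoring with $\cL_u$, since $R$ is local. Proper base change finishes the
proof.
\end{proof}

\subsection{The signatures attached to a flag}\label{sigflag}
Fix a counting function $m_f$, with index $(\Pi,\gamma)$, and a visible flag $P$ in
$\Pi$. We work over a fixed small neighbourhood of the origin in the
$(\bz,y)$-space. If $N=n$, then $y$ is only a parameter, which runs over a small
disc $D\subseteq L$. If $N=n+1$, we extend $\gamma$ by a zero coordinate. For
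$J\subseteq\{1,\ldots,N\}$ put
\[
Z_J:=\{x_j=0\text{ for }j\in J,\quad x_j\neq0\text{ for }
j\in\{1,\ldots,N\}\setminus J\}.
\]
We call $\alpha\in F_s^\perp$ \emph{generic} if
$\langle\alpha,\nu\rangle\notin\Omega$ for every $\nu\in\Z^N\setminus F_s$. Here
$\Omega$ is a countable set, large enough for the finitely many applications of
Lemma \ref{lem-van} in the argument at hand.

Choose $l_s\in J_s\setminus J_{s-1}$ for $s\leq k$. For generic
$\alpha\in F_k^\perp$, define
\[
\cG_0(\alpha):=\C_X[n]\vert_{Z_\emptyset}\otimes x^{\gamma+\alpha},\qquad
\cG_s(\alpha):=\partial_{x_{l_s}}\cG_{s-1}(\alpha).
\]
The $s$th boundary is taken for the open embedding of $Z_{J_{s-1}}$ in the union of
the $Z_J$ with $J_{s-1}\subseteq J\subseteq J_s$. Thus $\cG_k(\alpha)$ lives at the
origin if $N=n+1$, and on $D$ if $N=n$. Put
\[
\Sigma_f(\alpha):=\sg(\cG_k(\alpha)\otimes\cK).
\]
If $N=n+1$, then $\cK=\C$. If $N=n$, then $\cK=(y-b)^\beta$ with
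$b\in D\setminus\{0\}$ and $\beta\in\R$, and the signature is taken on
$D\setminus\{b\}$.

For $s>k$ choose $a_s\in\Z^N\cap F_{s-1}^\perp$ with $\langle a_s,p_s\rangle>0$.
Choose a generic $\alpha_0\in F_n^\perp$ (so $\alpha_0=0$ if $N=n$), and put
\[
\Delta_f(P,\gamma):=\sum_{\eta}\eta_{k+1}\cdots\eta_n\,
\Sigma_f\Bigl(\alpha_0+\sum_{s>k}\eta_s\theta_sa_s\Bigr).
\]
The choices are made in this order: $D$ is small, $b$ is arbitrary, $\beta$ avoids
a countable set, and then $\theta_n,\theta_{n-1},\ldots,\theta_{k+1}>0$ are
successively taken small enough and outside countable sets.

For $J\subseteq\{1,\ldots,n-1\}$, let $f_J$ be the germ on $\C^n$ obtained by
substituting $z_j=0$ in $f$ for $j\in J$.

\begin{proposition}\label{prop-sig}
\begin{enumerate}
\item For generic $\alpha\in F_k^\perp$, each $\cG_s(\alpha)$ is defined and is
supported on $Z_{J_s}$. If $N=n$, the cohomology sheaves of $\cG_k(\alpha)$ are
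locally constant on $D\setminus\{0\}$.
\item We have $\Delta_f(P,\gamma)=2^{n-k}\sum_\eta\pm\,m_f(P^\eta)$, where the signs
depend only on $n$, $k$ and $\eta$.
\item If $J_1\subseteq\{1,\ldots,n-1\}$ and $f_{J_1}\neq0$, then
$m_f(P)=m_{f_{J_1}}(P)$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sect-proofsig}. We first deduce the two theorems.

\section{Proof of Theorem \ref{mt}}\label{sect-proof}

\subsection{Plan of the proof}
Let $\varphi$ be a compatible equivalence from $f$ to $g$. It preserves $L$. Let
$\varepsilon_{n+1}=\pm1$ be its degree on $L$ and $o=\pm1$ its degree on $\C^n$. We
may compose $\varphi$ with complex conjugation and conjugate the coefficients of
$g$, so we assume that $\varepsilon_n=1$. Let $\varepsilon$ be the diagonal
automorphism of $\R^N$ with entries $\varepsilon_1,\ldots,\varepsilon_N$.

In \S\ref{step1} we show that $\varphi$ preserves the numbers $\Delta$. If all the
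signs $\varepsilon_j$ are positive, the theorem follows at once (\S\ref{step2}).
Negative signs are dealt with in \S\S\ref{step3} and \ref{step4}.

\subsection{Invariance of the signatures}\label{step1}

\begin{claim}\label{cl-inv}
Let $P$ be visible, and suppose that $P'=(\pm\varepsilon p_1,\ldots,\pm\varepsilon
p_n)$ is visible for some choice of signs. Then
$\Delta_g(P',\varepsilon\gamma)=\pm\Delta_f(P,\gamma)$. If
$\varepsilon_1=\cdots=\varepsilon_{n+1}=1$ and $P'=P$, the sign is $o$.
\end{claim}

\begin{proof}
The map $\varphi$ induces a homeomorphism between the graphs of $f$ and $g$. For
$j\leq n$, it respects the zero set of $x_j$ and pulls the homotopy class of $x_j$
back to that of $x_j^{\varepsilon_j}$. It multiplies the Poincar\'e pairing by $o$.

Let $N=n$. By (B1), $\varphi$ identifies the complex $\cG_k(\alpha)$ of $(f,\gamma)$
with the complex $\cG_k(\varepsilon\alpha)$ of $(g,\varepsilon\gamma)$, and
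multiplies the form by $o\prod_s\varepsilon_{l_s}$. Choose the discs $D$ for $f$ and
$D'$ for $g$ so that $\varphi(\overline D)\subseteq D'$. For $g$, use the point
$\varphi(b)$ and the exponent $\varepsilon_{n+1}\beta$. The set
$D'\setminus\varphi(D)$ is a half-open annulus on which the cohomology sheaves are
locally constant, so it has no compactly supported cohomology. Therefore
$\Sigma_g(\varepsilon\alpha)=o\prod_s\varepsilon_{l_s}\cdot\Sigma_f(\alpha)$.

Let $N=n+1$ and write $\alpha=(\alpha',\alpha_{n+1})$. The vectors
$p_1,\ldots,p_{k-1}$ begin a visible flag in $\R^n$, and $\alpha'$ is generic in
their annihilator. Let $\cG'(\alpha')$ be the corresponding complex on $D$. By (B1),
\[
\cG_k(\alpha)=\partial_y\bigl(\cG'(\alpha')\vert_{D\setminus\{0\}}\otimes
y^{\alpha_{n+1}}\bigr).
\]
Here $y$ is used only on $L\setminus\{\bo\}$, where $y\circ\varphi$ is homotopic to
$y^{\varepsilon_{n+1}}$. So the same relation between $\Sigma_g$ and $\Sigma_f$
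holds, although $\varphi$ need not preserve $V(y)$.

In both cases the claim follows by taking the same $\theta_s$ for $f$ and $g$.
\end{proof}

\begin{claim}\label{cl-eig}
If $P$ is visible and $\Delta_f(P,\gamma)\neq0$, then $\varepsilon p_1=\pm p_1$.
\end{claim}

\begin{proof}
We have $\cG_1(\alpha)\neq0$ for some generic $\alpha\in F_k^\perp$. Let $\alpha'$
consist of its first $n$ coordinates, and note that $J_1\subseteq\{1,\ldots,n\}$. The
direct image of $\C_X\otimes x^{\gamma+\alpha'}\otimes\cL_{x_{l_1}}$ from
$\{x_1\cdots x_n\neq0\}$ is then non-zero at a point where, among $x_1,\ldots,x_n$,
exactly those indexed by $J_1$ vanish. By means of $\varphi$, the same holds for $g$
with the exponent $\varepsilon(\gamma+\alpha')$. Lemma \ref{lem-van}, applied on
$\C^n\times D$, gives an integer vector $\nu$, positive on $J_1$ and zero elsewhere,
with $\langle\alpha,\varepsilon\nu\rangle\in\Omega$. By genericity and
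\eqref{triang}, $\varepsilon\nu$ is a multiple of $p_1$. So $\varepsilon_j$ is
constant for $j\in J_1$.
\end{proof}

\subsection{The case of positive signs}\label{step2}
Suppose that $\varepsilon_1=\cdots=\varepsilon_{n+1}=1$. For any index $(\Pi,\gamma)$
put $\delta:=m_g-o\,m_f$. By Claim \ref{cl-inv} and Proposition \ref{prop-sig}(2),
$\sum_\eta\pm\,\delta(P^\eta)=0$ for every visible flag $P$. By Lemma \ref{lem-flag},
$\delta$ vanishes in case (A), and it vanishes near $\Phi$ in cases (B) and (C).
Counting functions are non-negative and $\cV(f)\neq\emptyset$, so $o=1$. Hence $f$ and
$g$ have the same branch data, and Proposition \ref{prop-newton} applies.

\subsection{The vertices}\label{step3}
We return to arbitrary signs. Let $(\bu,i)\in\cV(f)$, and let $C\subseteq\Pi$ be the
support of its function (C), which is a convex cone. By Lemma \ref{lem-flag} and
Proposition \ref{prop-sig}(2), every extreme ray of $C_0$ begins a visible flag $P$
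with $\Delta_f(P,0)\neq0$. By Claim \ref{cl-eig}, all these rays are spanned by
eigenvectors of $\varepsilon$.

Take such a flag with $p_1,\ldots,p_{k-1}$ on extreme rays of $C_0$. Then some
$P'=(\pm\varepsilon p_1,\ldots,\pm\varepsilon p_n)$ is visible, and
$\Delta_g(P',0)\neq0$ by Claim \ref{cl-inv}. This flag spans $\varepsilon\Pi$, which
is the space (C) of the exponent
$(\varepsilon_1u_1,\ldots,\varepsilon_{n-1}u_{n-1},\varepsilon_{n+1}i)$. By
Proposition \ref{prop-sig}(2), this exponent belongs to $\cV(g)$. Its entries are
therefore non-negative, and so it equals $(\bu,i)$. By symmetry, $\cV(f)=\cV(g)$.

If $\varepsilon_{n+1}=-1$, this shows that $i=0$ throughout $\cV(f)$. Then $N_f$ and
$N_g$ are both constant, equal to $\min\{|\bu|\mid(\bu,0)\in\cV(f)\}$, and the theorem
holds. We now assume that $\varepsilon_{n+1}=1$, and put
\[
I:=\{j<n\mid\varepsilon_j=-1\}.
\]
We have also shown that $u_j=0$ for $j\in I$ and $(\bu,i)\in\cV(f)$. Thus $f_J$ and
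$g_J$ are non-zero for all $J\subseteq I$.

\subsection{Conclusion}\label{step4}
For $J\subseteq I$, take the product of the restriction of $\varphi$ to
$\{z_j=0,\ j\in J\}$ with complex conjugation on $\C^J$. This is a compatible
equivalence from $f_J$ to $g_J$ with the same signs as $\varphi$. So Claim
\ref{cl-eig} holds for every $f_J$.

We show by descending induction on $J$ that $f_J$ and $f_I$ have the same branch data.
Let $j\in I\setminus J$, and suppose that this fails for $J$. Then Lemma
\ref{lem-flag} applies to some $\delta=m_{f_J}-m_{f_I}$. Since $C_0$ contains a vector
with positive $j$th coordinate, we can choose the flag $P$ of the lemma so that
$j\in J_1$. By Proposition \ref{prop-sig}(2), one of $\Delta_{f_J}(P,\gamma)$ and
$\Delta_{f_I}(P,\gamma)$ is non-zero. Claim \ref{cl-eig} gives $J_1\subseteq I$.
Proposition \ref{prop-sig}(3) and the induction hypothesis now yield
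\[
m_{f_J}(P)=m_{f_{J\cup J_1}}(P)=m_{f_I}(P),
\]
which contradicts $\delta(P)\neq0$.

Taking $J=\emptyset$ and using Proposition \ref{prop-newton}, we get $N_f=N_{f_I}$ on
$[0,1]$. Likewise $N_g=N_{g_I}$ on $[0,1]$. Finally, the product of the restriction of
$\varphi$ to $\{z_j=0,\ j\in I\}$ with the \emph{identity} of $\C^I$ is a compatible
equivalence from $f_I$ to $g_I$ with positive signs. By \S\ref{step2},
$N_{f_I}=N_{g_I}$ on $[0,1]$. This proves Theorem \ref{mt}.\qed

\section{Proof of Theorem \ref{mt2}}\label{sect-proof2}

We use the theorem of A'Campo and L\^e \cite{A,Le}: a reduced hypersurface germ which
is ambiently homeomorphic to a smooth one is smooth. It implies that the given
homeomorphism $\varphi$ maps the regular part of $V$ onto that of $V'$. Hence it
matches the irreducible components.

Let $V(f)$ and $V(g)$ be corresponding components, with $f$ and $g$ irreducible. For a
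small ball $B$, the group $H^1(B\setminus V(f);\Z)$ is infinite cyclic, generated by
the class of $f$, and similarly for $g$. Thus $g\circ\varphi$ is homotopic to some
$f^a$, and $f\circ\varphi^{-1}$ to some $g^{a'}$. Restricting to a smaller ball gives
$aa'=1$, so $a=\pm1$.

Choose coordinates in which the $n-1$ smooth components of $V$ are the $V(z_j)$, and
let $h_j$ be a reduced equation of $\varphi(V(z_j))$. We check by induction that
$dh_1,\ldots,dh_j$ are independent at $\bo$. If this holds for $j-1$, then $\varphi$
maps $\{z_1=\cdots=z_{j-1}=0\}$ onto the manifold $M=\{h_1=\cdots=h_{j-1}=0\}$. By the
theorem of A'Campo and L\^e, the restriction of $h_j$ to $M$ is a power $h^e$ of a
coordinate function. Since $h_j\circ\varphi$ is homotopic to $z_j^{\pm1}$, it has
winding number $\pm1$ on some small loop in $M$. Hence $e=1$, as required.

After an analytic change of coordinates in the target, $h_j=z_j$ for all $j<n$. Now
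$\varphi$ is a compatible equivalence between the equations of any two corresponding
components. Theorem \ref{mt} shows that they have the same multiplicity, and it remains
to sum over the components.\qed

\section{Proof of Proposition \ref{prop-newton}}\label{sect-newton}

The functions (C) determine $\cV(f)$, so $N_f(0)=N_g(0)=:q_0$. Fix $q>q_0$, different
from the values of $N_f$ and $N_g$ at their break points. Take $\bw$ very close to
$\one=(1,\ldots,1)$, with $w_1,\ldots,w_{n-1},q$ linearly independent over $\Q$. Put
\[
S^\flat_f:=S_f(\bw,q)\setminus\bigcup_{|\bu|=0}S_f^{\bu}(\bw,q).
\]
Only finitely many $\bu$ occur, whatever $\bw$ is. If $|\bu|=0$, the point
$(\bw,q,\langle\bu,\bw\rangle)$ is close to $(\one,q,0)\in\Phi$. Hence $\C[S^\flat_f]$
and $\C[S^\flat_g]$ are isomorphic representations of $\Z^n$. Let $e_f(q)$ be the
largest number of points of $S_f^\flat$ fixed by an element $(\one,l)$, $l\in\Z$. Fixed
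point numbers are traces, so
\begin{equation}\label{eq-e}
e_f(q)=e_g(q).
\end{equation}

\begin{claim}\label{cl-e}
\begin{enumerate}
\item If $q<N_f(1)$, then $e_f(q)$ is the slope of $N_f$ at $N_f^{-1}(q)$.
\item If $N_f$ is constant on $[\rho_0,\infty)$ for some $\rho_0<1$, and $q>N_f(1)$, then
$e_f(q)=0$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $N_{\bw}(\rho):=\min(\langle\bu,\bw\rangle+i\rho)$, the minimum being over the
vertices of $\Gamma_+(f)$. By the Newton polygon rule, the leading terms of the roots of
weight $\rho>0$ are the non-zero roots of the initial form of $f-t$ for the weights
$(\bw,q,\rho)$. This form fails to be a monomial in two cases.

The first case is $N_{\bw}(\rho)=q$. By rational independence, $\rho$ is not a break point
of $N_{\bw}$, and the initial form is $c\,\bz^{\bu}y^i-t$ with $i>0$. We obtain $i$ roots
with distinct leading terms, all involving $t$. They belong to $S_f^\flat$, and
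$(\one,|\bu|)$ fixes each of them. In situation (1) this case occurs exactly once, and $i$
is the stated slope because $\bw$ is close to $\one$. In situation (2) it does not occur.

The second case is that $\rho$ is a break point of $N_{\bw}$ with $N_{\bw}(\rho)<q$. The
leading monomial is then $\bz^{\bu}$, where $\rho=\langle\bu,\bw\rangle$ and $(\bu,-1)$ is
parallel to a compact edge of $\Gamma_+(f)$. There are finitely many edges. So, for $\bw$
close to $\one$, we have $|\bu|\geq0$, and the weight $(\one,|\bu|)$ attains its minimum on
that edge. Hence either $|\bu|=0$, or $|\bu|$ is a break point of $N_f$ with
$N_f(|\bu|)\leq q$. Roots with $|\bu|=0$ have been removed. For the others, $0<|\bu|<1$ in
both situations. Every $(\one,l)$ multiplies their leading terms by
$e^{2\pi\sqrt{-1}|\bu|}\neq1$, so it fixes none of them.
\end{proof}

Suppose that $m:=N_f(1)\leq N_g(1)$. By \eqref{eq-e} and Claim \ref{cl-e}(1), the functions
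$N_f^{-1}$ and $N_g^{-1}$ have the same derivative on $(q_0,m)$, apart from finitely many
points. They both tend to $0$ at $q_0$ if this interval is non-empty. So $N_f=N_g$ on
$[0,\rho_0]$, where $\rho_0\leq1$ is the first point at which $N_f$ takes the value $m$.

If $N_g(1)=m$, both functions are constant on $[\rho_0,1]$ and we are done. Otherwise
$\rho_0<1$, and by concavity $N_f$ is constant on $[\rho_0,\infty)$. For $m<q<N_g(1)$, the
claim then gives $e_f(q)=0<e_g(q)$. This contradicts \eqref{eq-e}.\qed

\section{Proof of Proposition \ref{prop-sig}}\label{sect-proofsig}

\subsection{The jump formula}

\begin{lemma}\label{lem-jump}
Let $j\colon U\to Z$ be an open embedding of locally closed, relatively compact subanalytic
sets. Let $\cF$ be a Hermitian complex on $U$ whose extension by zero is constructible.
Suppose that $\partial_u\cF$ is defined, and that $R\Gamma_c(Z,\cdot)\to R\Gamma(Z,\cdot)$
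is an isomorphism for $j_!(\cF\otimes\cL_u)$. Then, for small $\theta>0$,
\[
\sg(\cF\otimes u^{\theta})-\sg(\cF\otimes u^{-\theta})=\pm2\sg(\partial_u\cF),
\]
with a universal sign.
\end{lemma}

\begin{proof}
Put $A:=R\Gamma_c(U,\cF\otimes\cL_u)$. This is a perfect complex over $R$ with conjugate
dual $A^\dagger=R\Gamma(U,\cF\otimes\cL_u)$. By the hypothesis and its dual, the cone of
$A\to A^\dagger$ is $Q=R\Gamma_c(\partial_u\cF)=R\Gamma(\partial_u\cF)$. The free module
$H:=H^0(A)/\text{torsion}$ carries a Hermitian form which is non-degenerate over
$\C(\tau)$. All this is defined over $\C[\tau,\tau^{-1}]$. So for small $\theta\neq0$ the
form specializes, at $\varpi=\tan\pi\theta$, to the form on
$H^0_c(U,\cF\otimes u^\theta)$.

Consider the exact sequence $H^0(A)\to H^0(A^\dagger)\to H^0(Q)\to H^1(A)$. The torsion of
$H^0(A^\dagger)$ is dual to that of $H^1(A)$. Hence its image $E$ in $H^0(Q)$ has as
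orthogonal the image of $H^0(A^\dagger)$. Thus $E$ is isotropic, and $H^0(Q)$ has the same
signature as $E^\perp/E=H^\dagger/H$ with its linking form.

Diagonalize the form on $H$, with entries $c_r\varpi^{e_r}$, where the $c_r$ are units,
real at $\varpi=0$. The jump of its signature is twice the sum of the signs of the $c_r(0)$
with $e_r$ odd. On $R/\varpi^{e_r}$, the residue of $a\bar b/(c_r\varpi^{e_r})$ has an
anti-triangular matrix. Its signature is the sign of $c_r(0)$ if $e_r$ is odd, and is zero
otherwise. The lemma follows.
\end{proof}

\subsection{Boundaries along the flag}\label{count}
Let $T_s$ be the torus with lattice of weights $\Z^N/(\Z^N\cap F_s)$. The ray of $p_s$
defines a toric variety $T_{s-1}\sqcup T_s$. From now on, all toric varieties are multiplied
by $D$ if $N=n$, and are restricted to our fixed neighbourhood. Put $u_s:=x_{l_s}$ for
$s\leq k$, and let $u_s$ be the monomial with exponent $a_s$ for $s>k$. This is a character
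of $T_{s-1}$ which vanishes along $T_s$. Define Hermitian complexes on the $T_s$ by
\[
\cF_0:=\C_X[n]\vert_{T_0}\otimes x^\gamma,\qquad\cF_s:=\partial_{u_s}\cF_{s-1}.
\]
Define $\cF_s^\eta$ in the same way for $P^\eta$, using $u_s^{\eta_s}$ for $s>k$. These
complexes extend constructibly to all the toric varieties used below. Indeed, we can apply
(B2) after a subdivision on which $u_s$ becomes a morphism to $\mathbb{P}^1$, and then take
a proper direct image.

\begin{claim}\label{cl-count}
The complex $\cF_n$ is a sheaf with finite support and total dimension $m_f(P)$. Its form is
definite, with a sign depending only on $n$.
\end{claim}

\begin{proof}
Take a basis of $\Pi\cap\Z^N$ whose $s$th vector is a positive multiple of $p_s$ modulo
$F_{s-1}$. Add successively to each vector a large multiple of the preceding one. The
resulting regular cone $\sigma$ lies in any prescribed finite collection of half-spaces
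containing $p_1+ep_2+\cdots$ for small $e>0$. Its affine toric variety is $\C^n\times T_n$,
and the $T_s$ are among its orbits. Let $\xi$ be the projection onto $\C^n$. The complex
$\cF_n$ depends only on the part of $X\cap T_0$ near $\{\xi=0\}$, which we now describe.

In case (A), we may assume that $\sigma$ lies in one cone of \S\ref{roots}, and that
$G(0,y)$ has no zero in $D\setminus\{0\}$. Near $\xi=0$, the set $X\cap T_0$ is then an
unramified covering of the torus. It has one component for each orbit of $S_f$, with
fundamental group the stabilizer $\Lambda$.

In case (B), we may assume that $\sigma$ projects into one cone of \S\ref{roots}. The
function $y$ vanishes on $\{\xi=0\}$, so only the components just described can approach
this set. A coordinate on $T_n=\C^*$ is a power of $y/\bz^{\bu}$. For $\sigma$ thin enough,
it tends to $0$ or $\infty$ on a component unless the leading monomial is $\bz^{\bu}$. Thus
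exactly the orbits of $S^{\bu}_f$ remain. On each of them $\xi$ is given by monomials times
units. The units can be absorbed by a change of toric coordinates, so $\xi$ is again an
unramified covering with group $\Lambda$.

Case (C) is the same, with the equation solved for $t$ instead of $y$. There is one root,
namely $f$, and it remains exactly when its leading monomial is $\bz^{\bu}y^i$.

In all cases the closure of $X\cap T_0$ meets $\{\xi=0\}$ in finitely many points, and $\xi$
is finite near them. The direct image of $\cF_0$ is $\cE[n]$, where $\cE$ is a unitary local
system on $\C^{*n}$ near the origin. The dimension of its space of invariants is the number
of remaining components on which $x^\gamma$ is trivial. This number is $m_f(P)$. Near these
points each $u_s$ is a monomial in $\xi$ times a unit. We conclude by (B1) and $n$
applications of (B3).
\end{proof}

\subsection{Proof of (1)}
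We show by induction on $s\leq k$ that
\begin{equation}\label{push}
\cG_s(\alpha)=R\pi_{s!}(\cF_s\otimes x^\alpha)=R\pi_{s*}(\cF_s\otimes x^\alpha)
\end{equation}
as Hermitian complexes, where $\pi_s\colon T_s\to Z_{J_s}$ is the projection. For $s=0$ this
is the definition. Take a regular fan containing the ray of $p_s$, whose support consists of
the vectors of $\R^{J_s}/F_{s-1}$ with non-negative coordinates on $J_s\setminus J_{s-1}$. It
defines a toric variety with torus $T_{s-1}$, which is proper over the union of the $Z_J$ with
$J_{s-1}\subseteq J\subseteq J_s$.

By \eqref{triang}, the support meets $F_k/F_{s-1}$ only in the ray of $p_s$. By Lemma
\ref{lem-van}, the direct image of $\cF_{s-1}\otimes x^\alpha\otimes\cL_{u_s}$ vanishes on all
orbits except $T_{s-1}$ and $T_s$. Its boundary is therefore the extension by zero of
$\cF_s\otimes x^\alpha$. Being self-dual, it is also the derived direct image of this complex.
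Taking the proper direct image gives \eqref{push}.

Let $N=n$. For $s\geq k$, stratify toric compactifications of the $T_s$ compatibly with their
orbits and with the $\cF^\eta_s$. Shrink $D$ so that they are stratified fibre bundles over a
neighbourhood of $\overline D\setminus\{0\}$. This does not depend on $\alpha$, and the local
constancy follows from \eqref{push}.

\subsection{Proof of (2)}
Suppose first that $N=n$, and replace $D$ by $D\setminus\{b\}$. For $\beta$ outside a countable
set, each $\cF^\eta_s\otimes\cK$ with $s\geq k$ has no compactly supported cohomology over the
circle $\partial D$, nor over a small circle around $b$. By semicontinuity, this remains true
after tensoring with $x^\alpha$ for small $\alpha\in F_s^\perp$. By Nakayama's lemma, it also
remains true after further tensoring with $\cL_u$ for a character $u$. So the two ends of
$D\setminus\{b\}$ contribute nothing, and the hypothesis of Lemma \ref{lem-jump} on
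$R\Gamma_c$ holds below. If $N=n+1$, it holds by compactness.

Let $s>k$, and let $\alpha\in F_s^\perp$ be generic, and small if $N=n$. Then
$\alpha\pm\theta a_s$ is generic in $F_{s-1}^\perp$ for all but countably many $\theta$.
Compactify $T_{s-1}$ by a complete regular fan containing the rays of $p_s$ and $-p_s$. By Lemma
\ref{lem-van}, the boundary of $\cF^\eta_{s-1}\otimes x^\alpha\otimes\cK$ with respect to $u_s$
vanishes outside the orbits of these two rays. Lemma \ref{lem-jump} and (B1) give, for small
$\theta>0$,
\begin{multline*}
\sg(\cF^\eta_{s-1}\otimes x^{\alpha+\theta a_s}\otimes\cK)-
\sg(\cF^\eta_{s-1}\otimes x^{\alpha-\theta a_s}\otimes\cK)\\
=\pm2\sum_{\eta_s=\pm1}\eta_s\sg(\cF^\eta_s\otimes x^\alpha\otimes\cK).
\end{multline*}
By \eqref{push}, $\Sigma_f(\alpha)=\sg(\cF_k\otimes x^\alpha\otimes\cK)$. Applying the formula
for $s=k+1,\ldots,n$ in turn, we obtain
\[
\Delta_f(P,\gamma)=2^{n-k}\sum_\eta\pm\sg(\cF_n^\eta\otimes x^{\alpha_0}\otimes\cK).
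\]
Claim \ref{cl-count}, applied to each $P^\eta$, gives (2).

\subsection{Proof of (3)}
The coordinate $t$ is a unit on $T_0\sqcup T_1$, and $f$ extends holomorphically to this variety,
with restriction $f_{J_1}$ to $T_1$. The closure of $X\cap T_0$ is therefore still the graph
$t=f$. It is smooth and meets $T_1$ transversely along $t=f_{J_1}$. By (B3), the complex $\cF_1$
is the same for $f$ and for $f_{J_1}$. Hence so is $\cF_n$, and (3) follows from Claim
\ref{cl-count}.\qed

\end{document}
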